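\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{The Wehrl Entropy Bound for $SU(1,1)$ Coherent State Transforms
by Induction on the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Bandyopadhyay's lower bound for the
Wehrl entropy of $SU(1,1)$ coherent state transforms. The proof yields
the optimal constant $2k/(2k-1)$, first obtained by Kulikov, together
with the cases of equality. The underlying norm estimate follows from
one integration by parts, H\"older's inequality and an induction on the
degree of a polynomial. No isoperimetric inequality, Sobolev inequality
or analysis of level sets is needed. In a separate section we reduce
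Bandyopadhyay's sharp Sobolev inequality on $\mathbb{H}^2$ to a
classical inequality in one variable.
\end{abstract}

\section{Introduction}

The entropy of a probability density $\rho$ on a phase space with
measure $d\nu$ is
\[
S(\rho)=-\int\rho\ln\rho\,d\nu .
\]
It can be made arbitrarily negative by concentrating $\rho$. Quantum
states, however, give rise only to special densities. A coherent state
transform $\mathcal{L}$ assigns to a unit vector $\psi$ the density
$|\mathcal{L}\psi|^2$, whose entropy is called the \emph{Wehrl entropy}
of $\psi$. For the Glauber coherent states, Wehrl \cite{Weh} conjectured
and Lieb \cite{Lie} proved that it is smallest when $\psi$ is itself
coherent. Carlen \cite{Car} found a second proof, from a Fisher
information identity and the logarithmic Sobolev inequality. For
$SU(2)$, Bodmann \cite{Bod} adapted Carlen's method to get an
asymptotically sharp bound, and Lieb and Solovej \cite{LS1} proved the
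sharp one. Zhang \cite{Zha} has recently treated all compact connected
semisimple groups by a second variation argument.

For the discrete series of the noncompact group $SU(1,1)$, with quantum
number $k$, the phase space is the hyperbolic plane $\mathbb{H}^2$. The
main theorem of Bandyopadhyay \cite[Theorem 3.4]{Ban} is the bound
\begin{equation}\label{ban}
S(|\mathcal{L}\psi|^2)\ge 2k\ln\Big(1+\frac1{2k-1}\Big).
\end{equation}
It is derived there from a sharp Sobolev inequality on $\mathbb{H}^2$,
which in turn rests on rearrangement and a long uniqueness proof for a
nonlinear differential equation; see also \cite{Bay}. The stronger bound
\begin{equation}\label{sharp}
S(|\mathcal{L}\psi|^2)\ge\frac{2k}{2k-1}
\end{equation}
was conjectured in \cite{Ban}. Lieb and Solovej \cite{LS2} formulated
the corresponding $L^p$ estimate and proved it for even integers $p$.
Kulikov \cite{Kul} proved it for all $p\ge2$, and indeed for all convex
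functionals, by a method of Nicola and Tilli \cite{NT}. His proof and
its variants \cite{Fra,KNOT} are the simplest earlier route to
(\ref{ban}) that we know. They differentiate the area of the level sets
of $|\mathcal{L}\psi|$ by the coarea formula and then apply the
isoperimetric inequality of $\mathbb{H}^2$.

Here we prove the $L^p$ estimate, and with it (\ref{sharp}) and
(\ref{ban}), by calculus alone. Up to a weight, $\mathcal{L}\psi$ is a
holomorphic function $F$, which may be taken to be a polynomial. The
growth of its $L^p$ norm under dilation is controlled by a norm of $F'$
and by the $L^{p+1/k}$ norm of $F$. The first is handled by induction on
the degree. What remains is the inequality
\[
C(p)\le C(p+1/k)
\]
for the constant in the estimate. The trivial bound
$|\mathcal{L}\psi|\le1$ shows that $C(p)\to1$ as $p\to\infty$, and so
$C(p)=1$. The argument treats powers and the entropy; it does not give
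Kulikov's theorem for general convex functionals.

The closest earlier work is that of Llinares. In \cite{Ll1} he applied
the Hardy--Stein identity to the same estimate and obtained it with the
constant $1.021\ldots$ in place of $1$. In \cite{Ll2}, in order to
compare Dirichlet and Hardy norms, he dilated a polynomial, applied the
Hardy--Stein identity, and used the H\"older splitting (\ref{holder})
below in the limiting case $kp=1$. He then bounded both factors by
Kulikov's theorem. The new point here is that this splitting
\emph{proves} the estimate, once it is combined with induction on the
degree and iteration in $p$. There is also a probabilistic precedent:
It\^o's formula followed by H\"older's inequality is a standard way to
bound moments of stochastic integrals and of their iterates; compare
\cite{Zak,CK}.

Section 2 fixes the notation. Section 3 contains the whole proof of the
entropy bound. Section 4, which is not needed for that bound, gives
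short proofs of the two sharp inequalities that serve as intermediate
steps in \cite{Ban}.

\section{The Discrete Series of $SU(1,1)$ and Its Coherent States}

The relevant representations have $k=1,\frac32,2,\dots$, but we may
allow any real $k>\frac12$. Let $D$ be the unit disk, and define $c_n>0$
by $(1-x)^{-2k}=\sum_{n\ge0}c_nx^n$. In the standard orthonormal basis,
the coherent state labeled by $w\in D$ has the coefficients
$(1-|w|^2)^k\sqrt{c_n}\,w^n$ \cite{Per}. The transform of a vector
$\psi$ with coefficients $\psi_n$ is therefore
\[
\mathcal{L}\psi(z)=(1-|z|^2)^kF(z),\qquad
F(z)=\sum_{n\ge0}\sqrt{c_n}\,\bar\psi_nz^n .
\]
Entropies are taken with respect to the M\"obius invariant measure
\[
d\nu=\frac{2k-1}{\pi}\,\frac{d^2z}{(1-|z|^2)^2}.
\]

For $b>1$ and $p\ge2$ we introduce probability measures on $D$ and
norms:
\[
dm_b=\frac{b-1}{\pi}(1-|z|^2)^{b-2}\,d^2z,\qquad
\|F\|_{k,p}=\Big(\int|F|^p\,dm_{kp}\Big)^{1/p}.
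\]
In this notation
\begin{equation}\label{dict}
\int|\mathcal{L}\psi|^p\,d\nu=\frac{2k-1}{kp-1}\,\|F\|_{k,p}^p .
\end{equation}
The monomials $\sqrt{c_n}\,z^n$ are orthonormal in $L^2(m_{2k})$, by the
beta integral. Hence $\|F\|_{k,2}=\|\psi\|$, and $F$ ranges over the
space $\mathcal{G}_k$ of holomorphic functions on $D$ with
$\|F\|_{k,2}<\infty$. The Cauchy--Schwarz inequality, applied to the
series for $F$, gives $|\mathcal{L}\psi|\le\|\psi\|$. So the left side
of (\ref{dict}) is at most $\|\psi\|^p$, that is,
\begin{equation}\label{crude}
\|F\|_{k,p}\le\Big(\frac{kp-1}{2k-1}\Big)^{1/p}\|F\|_{k,2}.
\end{equation}

We call $F$ \emph{coherent} if $F(z)=c\,(1-\bar wz)^{-2k}$ with
$c\in\mathbb{C}$ and $w\in D$, which means that $\psi$ is a multiple of
a coherent state. In that case $|\mathcal{L}\psi|$ is a multiple of
$\big(1-|\frac{z-w}{1-\bar wz}|^2\big)^k$. By the invariance of $\nu$,
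its norms and entropy can be computed with $w=0$, where $F$ is constant.
Thus $\|F\|_{k,p}$ does not depend on $p$, and for $\|\psi\|=1$ the
entropy is
\[
-2k(2k-1)\int_0^1t^{2k-2}\ln t\,dt=\frac{2k}{2k-1}.
\]

Finally, we write $F_r(z)=F(rz)$ and $F'_r(z)=F'(rz)$. The circular
means of $|F|^p$ increase with the radius, so $\|F_r\|_{k,p}$ increases
to $\|F\|_{k,p}$ as $r\uparrow1$.

\section{The Norm Estimate and the Entropy Bound}

We first differentiate the norms along dilations. The resulting identity
gives the sharp norm estimate, and the entropy bound follows as
$p\downarrow2$.

\subsection{A Dilation Identity}

The following is a weighted form of the Hardy--Stein identity
\cite{Ste}.

\begin{lemma}\label{hs}
If $F$ is holomorphic in $D$, $k>\frac12$, $p\ge2$ and $0\le r<1$, then
\[
\frac{d}{dr}\|F_r\|_{k,p}^p
=\frac{pr}{2k}\int|F_r|^{p-2}|F'_r|^2\,dm_{kp+1}.
\]
In particular,
$\frac{d}{dr}\|F_r\|_{k,2}^2=\frac rk\|F'_r\|_{k+1/2,\,2}^2$.
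\end{lemma}

\begin{proof}
Put $b=kp$. The function $U=|F|^p$ is $C^2$, with Euclidean Laplacian
$\Delta U=p^2|F|^{p-2}|F'|^2$. Since $(1-|z|^2)^{b-1}$ vanishes on
$\partial D$ and has gradient $-2(b-1)(1-|z|^2)^{b-2}z$,
\begin{align*}
\frac{d}{dr}\int U(rz)\,dm_b
&=-\frac1{2\pi}\int_D(\nabla U)(rz)\cdot\nabla(1-|z|^2)^{b-1}\,d^2z\\
&=\frac{r}{2b}\int(\Delta U)(rz)\,dm_{b+1}.\qedhere
\end{align*}
\end{proof}

\subsection{A Sharp Norm Estimate}

\begin{theorem}\label{norm}
For all $k>\frac12$, $p\ge2$ and $F\in\mathcal{G}_k$,
\begin{equation}\label{main}
\|F\|_{k,p}\le\|F\|_{k,2}.
\end{equation}
For $p>2$, equality holds exactly when $F$ is coherent.
\end{theorem}

\begin{proof}[Proof of the inequality]
By Fatou's lemma, applied to the Taylor polynomials of $F$, we may
assume that $F$ is a polynomial. We use induction on its degree, for all
$k$ and $p$ at once. Constants give equality.

Let $F$ have positive degree, let $p>2$, and put
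$s=(kp+1)/(k+\frac12)>2$. The norms $\|\cdot\|_{k,\,p+1/k}$ and
$\|\cdot\|_{k+1/2,\,s}$ are both taken with respect to $m_{kp+1}$, and
\[
\frac{p-2}{p+1/k}+\frac2s=\frac{(kp-2k)+(2k+1)}{kp+1}=1 .
\]
So Lemma \ref{hs} and H\"older's inequality give
\begin{equation}\label{holder}
\frac{d}{dr}\|F_r\|_{k,p}^p\le
\frac{pr}{2k}\,\|F_r\|_{k,\,p+1/k}^{p-2}\,\|F'_r\|_{k+1/2,\,s}^2 .
\end{equation}
The polynomial $F'_r$ has lower degree than $F$, so
$\|F'_r\|_{k+1/2,\,s}\le\|F'_r\|_{k+1/2,\,2}$ by the induction
hypothesis. By the case $p=2$ of the lemma, we obtain
\begin{equation}\label{key}
\frac{d}{dr}\|F_r\|_{k,p}^p\le
\left(\frac{\|F_r\|_{k,\,p+1/k}}{\|F_r\|_{k,2}}\right)^{p-2}
\frac{d}{dr}\|F_r\|_{k,2}^p ,\qquad 0<r<1 .
\end{equation}

Let $C(p)$ be the least constant $C\ge1$ such that
$\|F_r\|_{k,p}\le C\|F_r\|_{k,2}$ for all $r\in[0,1]$. At $r=0$ both
norms equal $|F(0)|$, so integrating (\ref{key}) gives
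\[
\|F_r\|_{k,p}^p\le C(p+1/k)^{p-2}\,\|F_r\|_{k,2}^p .
\]
Hence $C(p)\le C(p+1/k)$ for every $p>2$. Iterating this and using
(\ref{crude}),
\[
C(p)\le C(p+j/k)\le\Big(\frac{kp+j-1}{2k-1}\Big)^{k/(kp+j)}
\longrightarrow1\qquad(j\to\infty).
\]
Thus $C(p)=1$, and the induction is complete.
\end{proof}

\begin{proof}[The cases of equality]
We saw in Section 2 that coherent functions give equality. Conversely,
suppose that a nonconstant $F\in\mathcal{G}_k$ gives equality for some
$p>2$. Now that (\ref{main}) is known, (\ref{holder}) and (\ref{key})
hold for every nonzero $F\in\mathcal{G}_k$, and the ratio in (\ref{key})
is at most $1$. So $\|F_r\|_{k,2}^p-\|F_r\|_{k,p}^p$ is nondecreasing in
$r$. It vanishes at $r=0$ and as $r\uparrow1$, hence identically.

H\"older's inequality (\ref{holder}) is therefore an equality at
$r=\frac12$. This means that $|F'|$ is a constant multiple of
$|F|^{1+1/(2k)}$ for $|z|<\frac12$. On a small disk there without zeros
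of $F$, the derivative of $F^{-1/(2k)}$ has constant modulus, so
$F^{-1/(2k)}$ is affine and nonconstant. Thus $(z-z_0)F'=-2kF$ for some
$z_0$, first on that disk and then on all of $D$. We cannot have
$z_0\in D$, since the order of $F$ at $z_0$ would be $-2k$. So
$F=c\,(1-\bar wz)^{-2k}$ with $|w|\le1$, and the finiteness of
$\|F\|_{k,2}^2=|c|^2\sum c_n|w|^{2n}$ forces $|w|<1$.
\end{proof}

The exponents in (\ref{holder}) have a simple explanation. The
derivative of a coherent function with quantum number $k$ is coherent
with quantum number $k+\frac12$, and these are the exponents for which
no step loses anything on such functions.

\subsection{The Lower Bound for the Wehrl Entropy}

\begin{theorem}\label{entropy}
For every $k>\frac12$ and every unit vector $\psi$,
\[
S(|\mathcal{L}\psi|^2)\ \ge\ \frac{2k}{2k-1}\ >\
2k\ln\Big(1+\frac1{2k-1}\Big).
\]
The first inequality is an equality exactly when $\psi$ is a coherent
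state, up to a phase.
\end{theorem}

\begin{proof}
Since $\rho=|\mathcal{L}\psi|^2\le1$, the entropy is well defined in
$[0,\infty]$. Let $\varepsilon>0$ and $p=2+2\varepsilon$. From
$-\ln\rho\ge(1-\rho^\varepsilon)/\varepsilon$, (\ref{dict}) and
(\ref{main}) we get
\begin{equation}\label{ent}
S(\rho)\ge\frac1\varepsilon
\Big(1-\frac{2k-1}{2k-1+2k\varepsilon}\,\|F\|_{k,p}^p\Big)
\ge\frac{2k}{2k-1+2k\varepsilon}.
\end{equation}
Letting $\varepsilon\downarrow0$ proves the first inequality. The second
is $x>\ln(1+x)$ for $x>0$.

Coherent states give equality, by Section 2. If $F$ is not coherent,
then $\|F\|_{k,\,2+1/k}<1$ by Theorem \ref{norm}. The norm $\|F\|_{k,p}$
is continuous in $p$, by (\ref{dict}) and dominated convergence. So we
can fix $\lambda,r_0\in(0,1)$ such that
$\|F\|_{k,\,p+1/k}\le\lambda\eta$ for all small $\varepsilon$, where
$\eta=\|F_{r_0}\|_{k,2}$. Here $\eta<1$, because $F$ is not constant.
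For $r\ge r_0$ the ratio in (\ref{key}) is then at most $\lambda$.
Integrating from $r_0$ to $1$ and applying (\ref{main}) to $F_{r_0}$, we
find
\[
\|F\|_{k,p}^p\le\eta^p+\lambda^{2\varepsilon}(1-\eta^p)
\le1-\delta\varepsilon
\]
for some fixed $\delta>0$ and all small $\varepsilon$. The first
inequality in (\ref{ent}) now gives
$S(\rho)\ge\frac{2k}{2k-1}+\delta$.
\end{proof}

\section{The Sharp Sobolev Inequality on the Hyperbolic Plane
$\mathbb{H}^2$}

The proof above bypasses the Sobolev inequality of \cite{Ban} and the
estimate between the exponents $q$ and $q+1/k$ that follows from it.
Both are of interest in themselves, and we show that they too can be
proved without rearrangement or a uniqueness theorem.

We quote one result, the inequality of Bliss \cite{Bli}. Let
$1<\gamma<l$ and $\sigma=l/\gamma-1$. There is a constant $K$ such that,
for $0\le v\in L^\gamma(0,\infty)$ and $V(t)=\int_0^tv$,
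\begin{equation}\label{bliss}
\int_0^\infty V^l\,t^{\sigma-l}\,dt\le
K\Big(\int_0^\infty v^\gamma\,dt\Big)^{l/\gamma},
\end{equation}
with equality exactly when $V=c\,(t^{-\sigma}+d)^{-1/\sigma}$, where
$c\ge0$ and $d>0$.

Let $d\mu=4(1-|z|^2)^{-2}d^2z$, $\nabla_H$ and $\Delta_H$ be the area,
gradient and Laplacian of $\mathbb{H}^2$. With $a=kq$ and $u=|f|^{q/2}$,
the next statement is \cite[Theorem 3.2]{Ban}, where $a>2$ is assumed.

\begin{theorem}\label{sob}
Let $a>1$, and let $u\in W^{1,2}(\mathbb{H}^2)$ be bounded and
nonnegative. Then
\begin{equation}\label{sobolev}
\int\Big(|\nabla_Hu|^2+\frac{a(a-2)}4u^2\Big)d\mu\ge
\pi a\Big(\frac a{4\pi}\int u^{2+2/a}\,d\mu\Big)^{a/(a+1)} .
\end{equation}
Equality holds exactly when $u$ is a multiple of $u_0=(1-|z|^2)^{a/2}$
composed with an isometry.
\end{theorem}

The substitution that begins the proof is standard; see \cite{MS}. The
estimate on horizontal lines is modeled on the arguments of Schmidt
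\cite{Sch} for the isoperimetric problem and of Sz.-Nagy \cite{Nag} for
inequalities on the line.

\begin{proof}
Pass to the upper half plane, where $d\mu=y^{-2}dx\,dy$, and put
\[
u=y^{a/2}g,\qquad P=2+\frac2a,\qquad N(y)=\int g(x,y)^P\,dx .
\]
Then $\int u^Pd\mu=\int y^{a-1}N\,dy$, which is finite. The left side of
(\ref{sobolev}) equals $E=\iint y^a|\nabla g|^2dx\,dy$, by an
integration by parts in $y$ and the density of $C_c^\infty$ in
$W^{1,2}(\mathbb{H}^2)$. The function $u_0$ corresponds to a multiple of
$g_0=(x^2+(1+y)^2)^{-a/2}$.

On each strip $0<y_1<y<y_2$ the function $g$ is bounded and in
$W^{1,2}$. We take it absolutely continuous on almost all horizontal and
vertical lines. Then $N$ agrees almost everywhere with a locally
absolutely continuous function, still called $N$, and
$N'=P\int g^{P-1}g_y\,dx$. For almost every $y$, $g(x,y)\to0$ as
$x\to\pm\infty$.

Fix such a $y$ with $N(y)>0$. Let $h=\max_xg(x,y)$, and define
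$\theta\in[0,\frac\pi2]$ by $\cos\theta=(g/h)^{1/a}$. Put
$\gamma=\frac{2a+1}{a+1}$ and
$\beta=2\int_0^1t^{P/2}\sqrt{1-t^{2/a}}\,dt$. Then
\begin{align}
\Big(N\int|\nabla g|^2dx\Big)^{1/2}
&\ge\int g^{P/2}\big(|g_y|\cos\theta+|g_x|\sin\theta\big)\,dx\notag\\
&\ge\frac{|N'|}{P\,h^{1/a}}+\beta\,h^{2+1/a}
\ \ge\ \kappa\,|N'|^{\gamma/2}.\label{slice}
\end{align}
The first step is the Cauchy--Schwarz inequality. The second uses that
$g(\cdot,y)$ passes from $0$ to $h$ and back. The third is minimization
over $h$, which defines $\kappa=\kappa(a)>0$; it is an equality exactly
when the two terms are in the ratio $(2a+1):1$.

For $g_0$ all three steps are equalities. Indeed $g_0$ decreases in $y$
and in $|x|$, and
$(|\partial_yg_0|,|\partial_xg_0|)=ag_0^{P/2}(\cos\theta,\sin\theta)$.
The substitution $|x|=(1+y)\tan\theta$ shows that the ratio of the two
terms is
\[
\int_0^{\pi/2}\cos^{2a+2}\theta\,d\theta\Big/
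\int_0^{\pi/2}\cos^{2a}\theta\,\sin^2\theta\,d\theta=2a+1 .
\]

Now take $l=\frac{2a+1}a$, so that $\frac1l+\frac1\gamma=1$,
$\sigma=\frac1a$ and $\sigma-l=-2$. Put $t=y^{-a}$ and
$W(t)=N(y)^{1/l}$. Let $v=|W'|$ where $W>0$, and $v=0$ elsewhere. By a
change of variables and (\ref{slice}),
\begin{gather*}
\int_0^\infty W^lt^{-2}\,dt=a\int u^Pd\mu,\\
\int_0^\infty v^\gamma\,dt
=\frac{a^{1-\gamma}}{l^\gamma}\int_{N>0}y^a\frac{|N'|^\gamma}{N}\,dy
\le\frac{a^{1-\gamma}}{l^\gamma\kappa^2}\,E .
\end{gather*}
The first integral is finite, so $\liminf_{t\to0}W=0$, and hence
$W\le V$. Thus (\ref{bliss}) gives $\int u^Pd\mu\le K'E^{(a+1)/a}$ with
$K'=K'(a)$. For $g_0$, the function $N$ is a multiple of
$(1+y)^{-2a-1}$, so $W=V$ is extremal in (\ref{bliss}). Therefore $u_0$
attains the constant $K'$. For $u_0$ one computes $E=\pi a$ and
$\int u_0^Pd\mu=4\pi/a$, and (\ref{sobolev}) follows.

Suppose that $u\ne0$ gives equality. Then $W=V$ is extremal in
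(\ref{bliss}), so after a dilation and multiplication by a constant, $g$
has the same $N$ as $g_0$. For almost every $y$, equality in
(\ref{slice}) forces $h=(1+y)^{-a}$, forces $g(\cdot,y)$ to rise to $h$
and then fall monotonically, and gives
\[
|g_x|=a\,g^{P/2}\sin\theta,\qquad g_y=-a(1+y)\,g^{P-1}.
\]
Fix one such $y$. The first equation says that
$(g^{-2/a}-h^{-2/a})^{1/2}$ has slope $\pm1$ where $0<g<h$. So
$g(\cdot,y)$ is a translate of $g_0(\cdot,y)$, possibly with an interval
of constancy inserted at the top. Such an interval is excluded, because
it would increase $N(y)$. Uniqueness for the second equation along
vertical lines now gives $g(x,y)=g_0(x-x_0,y)$ almost everywhere.
\end{proof}

By (\ref{dict}), the following consequence is \cite[Corollary 3.3]{Ban}.
We deduce it as in that paper, through the Fisher information identity
of \cite{Car,Bod,Ban}, whose proof we include.

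\begin{corollary}
If $F\in\mathcal{G}_k$ and $q\ge2$, then
$\|F\|_{k,\,q+1/k}\le\|F\|_{k,q}$, with equality exactly when $F$ is
coherent.
\end{corollary}

\begin{proof}
Let $F\ne0$, $a=kq$ and $u=|F|^{q/2}(1-|z|^2)^{a/2}$. This function is
bounded, locally Lipschitz and square integrable, and $u^2$ is $C^2$.
Away from the zeros of $F$ we have $\Delta_H\ln u^2=-a$, that is,
$\Delta_Hu^2=4|\nabla_Hu|^2-au^2$. If $F$ is holomorphic near
$\overline D$, the flux of $\nabla u^2$ through $|z|=R$ is
$O((1-R)^{a-1})$, and so
\[
\int|\nabla_Hu|^2d\mu=\frac a4\int u^2d\mu .
\]
For general $F$ the same relation holds with $\le$, by Fatou's lemma
applied to $F_r$. The left side of (\ref{sobolev}) is therefore at most
$\pi a\|F\|_{k,q}^q$, while the right side equals
$\pi a\|F\|_{k,\,q+1/k}^q$. If the two norms agree, Theorem \ref{sob}
gives $|F|=c\,|1-\bar wz|^{-2k}$ for some $w\in D$, so $F$ is coherent.
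The converse was noted in Section 2.
\end{proof}

\end{document}
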